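# A short proof of the Derrida–Retaux conjecture on a geometric Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Hu and Mallein proved the Derrida–Retaux conjecture for a class of planar recursions that describe the Derrida–Retaux model on a geometric Galton–Watson tree. We give a short proof of their theorem, under the same hypotheses, using only elementary calculus. It rests on one identity for an almost conserved quantity and needs no regularity of the critical curve.

## 1. Introduction

### The theorem

Let $\Psi:\mathbb R\to(0,\infty)$ and write $\Lambda=\Psi(\infty)$. We assume:

**(A)** $\Psi$ is bounded, nondecreasing and $C^2$, and $\Psi(0)=\Psi'(0)=1$.

**(B)** $\sum_{j\ge1}(\Lambda-\Psi(\kappa^j))<\infty$ for every $\kappa>1$.

In particular $1<\Lambda<\infty$. The *orbit* of $(u_0,v_0)\in[0,\infty)\times\mathbb R$ is defined by

$$
v_{n+1}=v_n+u_n,\qquad u_{n+1}=u_n\Psi(v_{n+1}). \tag{1}
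$$

It is *supercritical* if $v_n\to\infty$. The critical curve and the free energy are

$$
h(v)=\inf\{u\ge0:\text{ the orbit of }(u,v)\text{ is supercritical}\},\qquad
F(u_0,v_0)=\lim_{n\to\infty}\Lambda^{-n}u_n .
$$

The limit exists because $\Lambda^{-n}u_n$ is nonincreasing.

**Theorem 1** (Alsmeyer–Hu–Mallein [1, Theorem 1.3]). *Assume (A) and (B). For every $v\le0$ there is $C_v\in(0,\infty)$ such that*

$$
\lim_{\varepsilon\downarrow0}\sqrt\varepsilon\,\log F(h(v)+\varepsilon,v)=-C_v .
$$

*Moreover,*

$$
C_0=\frac12\lim_{v\uparrow0}C_v=\frac{\pi}{\sqrt2}\log\Lambda .
$$

### Previous work

Derrida and Retaux [4] studied the distributional recursion $X_{n+1}=(X_n^{(1)}+X_n^{(2)}-1)_+$, considered earlier by Collet, Eckmann, Glaser and Martin [3]. They conjectured that its free energy at distance $\varepsilon$ above criticality is $\exp(-(C+o(1))\varepsilon^{-1/2})$.

Chen, Dagard, Derrida, Hu, Lifshits and Shi [2] proved the weaker form $\exp(-\varepsilon^{-1/2+o(1)})$ for integer-valued initial laws, under a moment condition. Hu, Mallein and Pain [5] proved the conjecture for an integrable continuous-time model.

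When the number of summands is geometric, certain two-parameter families of laws are preserved [1, 7], and the model reduces to (1); see Section 5.2. Li and Zhang [7] obtained long-time expansions in this setting. Theorem 1 is the conjecture for these models.

The only earlier proof of Theorem 1 that I know is the one in [1]. It follows the distance $u_n-h(v_n)$ to the critical curve, so it needs detailed information on $h$. Its ingredients include:

- a construction of $h$ by an iteration scheme for a functional equation (Proposition 4.1);
- convexity and $C^{1,1}$ regularity of $h$ near $0$, proved by induction on the second derivatives of the iterates (Lemma 4.4);
- the decay rate of critical orbits (Theorem 1.4);
- time reversal and a dual critical curve (Proposition 3.3, Corollary 4.2, Lemma 4.5);
- comparison with an auxiliary recursion, and convergence of an Euler scheme (Lemma 5.4, Fact 5.5).

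### What is new

The contribution of this note is a proof that uses none of these ingredients. We follow instead the explicit *energy*

$$
E_n=u_n-G(v_n),\qquad G(x)=\int_0^x(\Psi(y)-1)\,dy .
$$

Its increments satisfy the exact identity (3) below. Summing that identity along one orbit gives the free energy in terms of $m=\min_n u_n$. Subtracting it for two orbits shows that $m/\varepsilon$ converges.

The complete proof occupies Sections 2–4 and quotes no outside result. It also gives two error bounds that are not stated in [1]:

$$
\log F(\varepsilon,0)=-\frac{C_0}{\sqrt\varepsilon}+O\Big(\log\frac1\varepsilon\Big)\quad(\varepsilon\downarrow0),
\qquad C_v=2C_0+O(|v|)\quad(v\uparrow0). \tag{2}
$$

Section 5 is not needed for Theorem 1. It recovers the results of [1] on the critical curve and recalls the probabilistic application.

The reduction to an escape time and the use of $m$ as an intermediate parameter come from [1]. Computing an escape time from a conserved quantity is classical for differential equations, as in Kosterlitz's renormalization flow [6] and in [5]. Here the energy is not conserved, and the task is to control its drift.

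## 2. The energy

We start with two elementary facts.

**(a)** By induction, $u_n$ and $v_n$ are $C^1$ functions of $(u_0,v_0)$, nondecreasing in each variable. Hence $F$ is nondecreasing in each variable, and the orbit of $(u,v)$ is supercritical whenever $u>h(v)$. Also,

$$
F(u_0,v_0)=\Lambda^{-n}F(u_n,v_n)\le\Lambda^{-n}u_n .
$$

**(b)** Suppose that $u_0>0$ and $v_k>0$ for some $k$. Then $v_{n+1}\ge u_n\ge u_k\Psi(v_k)^{n-k}$ for $n\ge k$. So there is $\kappa>1$ with $v_n\ge\kappa^n$ for all large $n$. The orbit is therefore supercritical, and by (B),

$$
F(u_0,v_0)=u_0\prod_{n\ge1}\frac{\Psi(v_n)}{\Lambda}>0 .
$$

Taking $k=1$ shows that $h(v)\le\max(-v,0)$. In particular $h(0)=0$.

Next, (1) and an integration by parts give the key identity:

$$
E_{n+1}-E_n=u_n\Psi(v_{n+1})-\int_{v_n}^{v_{n+1}}\Psi(y)\,dy=\int_0^{u_n}t\,\Psi'(v_n+t)\,dt . \tag{3}
$$

Thus $E_n$ is nondecreasing.

**Conventions.** Fix $A\ge1$ and consider orbits with $v_0=v\in[-A,0]$. Constants, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $\Psi$ and $A$. Those in $O_v(\cdot)$ may also depend on $v$. By (A), $\Psi'$ is bounded and Lipschitz on $[-A,1]$, and on this interval

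$$
\frac{\Psi(x)-1}{x}\asymp1,\qquad G(x)\asymp x^2,\qquad G(x)=\frac{x^2}2+O(|x|^3). \tag{4}
$$

For a supercritical orbit, define $N$ and $m$ by

$$
v_N\le0<v_{N+1},\qquad m=u_N>0 .
$$

The sequence $u_n$ is nonincreasing up to time $N$ and increasing afterwards, so $m=\min_nu_n$. Since $0\le G(v_N)\le|v_N|<m$ and $G(v_N)=O(v_N^2)$,

$$
E_N>0,\qquad E_N=m+O(m^2). \tag{5}
$$

**Lemma 2.** *For a supercritical orbit, any $n\ge0$, and any $x\in[v_n,v_{n+1}]$ with $x\le1$,*

$$
u_n=m+G(x)+O\big(u_n(|x|+m)\big).
$$

*Proof.* Put $r=|x|+m$. Let $j=n$ if $n\ge N$, and $j=n+1$ if $n<N$. Then $|v_j|\le r$, because either $j=N$ or $v_j$ lies between $0$ and $x$.

The steps $[v_k,v_{k+1}]$ between $v_j$ and $v_N$ lie in $[-A,1]$. Their lengths $u_k$ are at most $u_n$ and add up to $|v_j-v_N|\le2r$. By (3), each such step changes the energy by $O(u_k^2)$. Together with (5) and $m^2\le u_nr$, this gives

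$$
u_j-G(v_j)=E_j=E_N+O(u_nr)=m+O(u_nr).
$$

The difference $u_j-u_n$ is either $0$ or $u_n(\Psi(v_j)-1)$, so it is $O(u_nr)$. Finally, $G(x)-G(v_j)=O(u_nr)$, since $|x-v_j|\le u_n$ and $G'=O(r)$ between these two points. ∎

## 3. One orbit: the free energy in terms of $m$

**Proposition 3.** *Let $\sigma=1$ if $v=0$ and $\sigma=2$ if $v<0$. For a supercritical orbit with $m\le1/2$,*

$$
\log F(u_0,v)=-\frac{\sigma\pi\log\Lambda}{\sqrt{2m}}+O_v\Big(\log\frac1m\Big).
$$

*Proof.* Let $T=\min\{n:v_n>1\}$. Since $v_{N+1}\le m$, we have $T\ge N+2$. Moreover,

$$
u_{T-2}=v_{T-1}-v_{T-2}\le1+A,\qquad u_T=E_T+G(v_T)\ge G(1),
$$

where the last inequality uses $E_T\ge E_N>0$. By (a),

$$
F(G(1),1)\,\Lambda^{-T}\le F(u_0,v)\le(1+A)\Lambda^{2-T}.
$$

Since $F(G(1),1)>0$ by (b), we obtain $\log F(u_0,v)=-T\log\Lambda+O(1)$.

To compute $T$, set $U(x)=u_n$ for $x\in[v_n,v_{n+1})$. The integral of $1/U$ over each such interval is $1$, so

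$$
T=\int_v^1\frac{dx}{U(x)}+O(1).
$$

Divide the estimate of Lemma 2 by $U(x)(m+G(x))$ and use (4). For $v\le x\le1$ this gives

$$
\frac1{U(x)}=\frac1{m+G(x)}+O\Big(\frac{|x|+m}{m+x^2}\Big)
=\frac1{m+x^2/2}+O\Big(\frac{|x|+m}{m+x^2}\Big).
$$

The error term integrates to $O(\log(1/m))$. For the main term we use

$$
\int_0^b\frac{dx}{m+x^2/2}=\frac{\pi}{\sqrt{2m}}+O(1/b)
$$

with $b=1$, and also with $b=|v|$ if $v<0$. Hence $T=\sigma\pi/\sqrt{2m}+O_v(\log(1/m))$. ∎

## 4. Two orbits: $m$ in terms of $\varepsilon$

**Proposition 4.** *Let $v<0$ and $u_0=h(v)+\varepsilon$. As $\varepsilon\downarrow0$, the ratio $m/\varepsilon$ converges to a limit $c(v)\in(0,\infty)$. Moreover, $c(v)=1+O(|v|)$ as $v\uparrow0$.*

*Proof.* Let $(u_n^*,v_n^*)$ be the orbit of $(h(v),v)$, with energy $E_n^*$. By (a), $u_n^*\le u_n$ and $v_n^*\le v_n$. We compare the two orbits at equal times through

$$
D_n=E_n-E_n^*,\qquad D_0=\varepsilon .
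$$

**Step 1: $v_n^*\to0$ as $n\to\infty$, and $D_N\sim m$ as $\varepsilon\downarrow0$.**

Suppose that $v_n^*\ge0$ for some $n$. Then $h(v)>0$, so $v_{n+1}^*>0$. By continuity and (b), an initial value slightly smaller than $h(v)$ gives a supercritical orbit. This contradicts the definition of $h$.

Hence $v_n^*<0$ for all $n$. It follows that $\sum_nu_n^*\le|v|$, so $u_n^*\to0$.

For fixed $n$, we have $(u_n,v_n)\to(u_n^*,v_n^*)$ as $\varepsilon\downarrow0$. Therefore $N\to\infty$ and $m=\min_nu_n\to0$. Letting $\varepsilon\downarrow0$ in Lemma 2 with $x=v_n$ gives, uniformly in $n$,

$$
E_n^*=u_n^*-G(v_n^*)=O(u_n^*|v_n^*|). \tag{6}
$$

Thus $G(v_n^*)\to0$, and so $v_n^*\to0$ by (4). Since $u_N^*\le u_N=m$, (5) and (6) yield

$$
D_N=m+O(m^2)+O(m|v_N^*|)\sim m\qquad(\varepsilon\downarrow0). \tag{7}
$$

**Step 2: the relative change of $D_n$ in one step is $O(u_n)$.**

By definition,

$$
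D_n=(u_n-u_n^*)+\int_{v_n^*}^{v_n}(1-\Psi(y))\,dy .
$$

For $n\le N$, both terms are nonnegative. Since $u_n=u_0\prod_{i=1}^n\Psi(v_i)$ and $v_i\ge v_i^*\ge v$, we get

$$
D_n\ge u_n-u_n^*\ge\varepsilon\Psi(v)^n>0\qquad(n\le N). \tag{8}
$$

Now let $n<N$. Then $v_{n+1}\le0$, that is, $u_n\le|v_n|$. By (4), the integrand above is at least $1-\Psi(v_n)\ge a|v_n|\ge au_n$ for a constant $a>0$. Hence

$$
D_n\ge(u_n-u_n^*)+a\,u_n(v_n-v_n^*). \tag{9}
$$

On the other hand, subtracting the identities (3) for the two orbits gives

$$
\begin{aligned}
D_{n+1}-D_n&=\int_{u_n^*}^{u_n}t\,\Psi'(v_n+t)\,dt+\int_0^{u_n^*}t\,\big[\Psi'(v_n+t)-\Psi'(v_n^*+t)\big]\,dt\\
&=O\big(u_n(u_n-u_n^*)+u_n^2(v_n-v_n^*)\big),
\end{aligned}
$$

because all arguments of $\Psi'$ lie in $[-A,0]$. By (9), the last line is $O(u_nD_n)$. So there is a constant $K$ such that

$$
\Big|\frac{D_{n+1}}{D_n}-1\Big|\le Ku_n\qquad(n<N). \tag{10}
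$$

**Step 3: conclusion.**

Fix $k$ with $K|v_k^*|\le1/2$. By Step 1, all large $k$ qualify. For small $\varepsilon$ we have $N>k$ and

$$
\sum_{n=k}^{N-1}u_n=v_N-v_k\le|v_k^*| .
$$

Since $|\log(1+y)|\le2|y|$ for $|y|\le1/2$, (10) gives $|\log(D_N/D_k)|\le2K|v_k^*|$.

As a function of $\varepsilon$, $D_k$ is differentiable and vanishes at $0$. So $D_k/\varepsilon$ has a finite limit $c_k$, which is positive by (8). With (7), we obtain

$$
\limsup_{\varepsilon\downarrow0}\Big|\log\frac m\varepsilon-\log c_k\Big|\le2K|v_k^*| . \tag{11}
$$

The upper and lower limits of $\log(m/\varepsilon)$ are therefore finite and differ by at most $4K|v_k^*|$. Letting $k\to\infty$ shows that they coincide. This proves that $c(v)$ exists and lies in $(0,\infty)$.

For small $|v|$ we may take $A=1$ and $k=0$. Since $c_0=1$, (11) then gives $|\log c(v)|\le2K|v|$, with $K$ independent of $v$. ∎

**Proof of Theorem 1 and of (2).** If $v=0$, then $h(v)=0$, $N=0$ and $m=\varepsilon$. Proposition 3 gives $C_0=\frac\pi{\sqrt2}\log\Lambda$ and the first estimate in (2).

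If $v<0$, Propositions 3 and 4 give the required limit, with

$$
C_v=\frac{2\pi\log\Lambda}{\sqrt{2c(v)}}=\frac{2C_0}{\sqrt{c(v)}} .
$$

Since $c(v)=1+O(|v|)$, we have $C_v=2C_0+O(|v|)$ as $v\uparrow0$. ∎

## 5. Complements

### 5.1 The critical curve

Step 1 above uses only (A). It also yields the description of the critical curve and of critical orbits given in [1, Theorems 1.1 and 1.4].

If one orbit starts coordinatewise above a different one, the gap between their $v$-coordinates is nondecreasing and is positive at time $1$. Hence *two distinct comparable points cannot both have $v_n\to0$.*

**Phases.** Let $v\le0$. The orbit of $(h(v),v)$ has $v_n\to0$, by Step 1 if $v<0$ and trivially if $v=0$. So $\lim v_n$ is infinite, zero or negative according as $u_0>h(v)$, $u_0=h(v)$ or $u_0<h(v)$.

**Functional equation.** The graph of $h$ over $(-\infty,0]$ is therefore the set of points with $v_n\to0$. This set is mapped into itself by (1), so

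$$
h(x+h(x))=\Psi(x+h(x))\,h(x)\qquad(x\le0). \tag{12}
$$

**Uniqueness.** Let $g:\mathbb R\to[0,\infty)$ be a continuous solution of (12) that is positive exactly on $(-\infty,0)$. For $v<0$, the orbit of $(g(v),v)$ satisfies $g(v_n)=u_n>0$ for all $n$, by induction. Hence $v_n$ increases to some $\ell\le0$, and $g(\ell)=\lim u_n=0$. Thus $\ell=0$ and $g(v)=h(v)$.

**Lipschitz continuity.** Let $v<w\le0$. By (a), $h(v)\ge h(w)$. If $v+h(v)>w+h(w)$, the images under (1) of $(h(v),v)$ and $(h(w),w)$ would be distinct and comparable, which is impossible. So $0\le h(v)-h(w)\le w-v$.

**Asymptotics.** Taking $n=0$ in (6) gives $h(v)\sim v^2/2$ as $v\uparrow0$. Hence $u_n^*\sim(v_n^*)^2/2$, and

$$
\frac1{v_n^*}-\frac1{v_{n+1}^*}=\frac{u_n^*}{v_n^*v_{n+1}^*}\longrightarrow\frac12 .
$$

It follows that $v_n^*\sim-2/n$ and $u_n^*\sim2/n^2$.

### 5.2 The model on the tree

We recall the reduction of [1, Section 2]. Let $0<p<1$ and $\mathbb P(R=k)=p(1-p)^{k-1}$ for $k\ge1$. Let $Z>0$ satisfy $\mathbb E\log_+Z<\infty$. The model is

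$$
X_{n+1}\overset{d}=\big(X_n^{(1)}+\dots+X_n^{(R)}-Z\big)_+,
$$

where the $X_n^{(i)}$ are copies of $X_n$ and all variables on the right are independent.

Say that $X$ has parameters $(\mu,\theta)$ if $\mu s/(1+\theta s)$ equals $1-\mathbb Ee^{-sX}$ (continuous case) or $1-\mathbb E(1-s)^X$ (discrete case, in which $Z$ is integer-valued). Then $X$ has mean $\mu$, and given $X>0$ it is exponential or geometric. Put, respectively,

$$
\varphi(\theta)=\mathbb Ee^{-Z/\theta}\qquad\text{or}\qquad\varphi(\theta)=\mathbb E\Big(\frac\theta{1+\theta}\Big)^Z .
$$

Composing with the generating function of $R$ shows that the geometric sum has parameters $(\mu/p,\ \theta+\frac{1-p}p\mu)$. By lack of memory, subtracting $Z$ and taking the positive part sends $(\mu,\theta)$ to $(\mu\varphi(\theta),\theta)$. So if $X_0$ has parameters $(\mu_0,\theta_0)$, each $X_n$ has some parameters $(\mu_n,\theta_n)$.

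Define $\xi$ by $\varphi(\xi)=p$, and let $\beta=\varphi'(\xi)/p>0$. Then

$$
u_n=\beta\,\frac{1-p}p\,\mu_n,\qquad v_n=\beta(\theta_n-\xi)
$$

satisfy (1) with $\Psi(x)=\varphi(\xi+x/\beta)/p$ and $\Lambda=1/p$.

Fix $\theta_0\in(0,\xi]$. Only the restriction of $\Psi$ to $[v_0,\infty)$ matters, and it extends to a function satisfying (A). Condition (B) follows from $1-\varphi(\theta)\le\mathbb E\min(1,Z/\theta)$ and $\mathbb E\log_+Z<\infty$.

Let $\mu_c=p\,h(v_0)/(\beta(1-p))$. Provided that $(\mu_0,\theta_0)$ defines a probability law for $\mu_0$ slightly above $\mu_c$, Theorem 1 gives a constant $C>0$ such that

$$
\lim_{n\to\infty}p^n\,\mathbb EX_n=\exp\Big(-\frac{C+o(1)}{\sqrt{\mu_0-\mu_c}}\Big)\qquad(\mu_0\downarrow\mu_c).
$$

This is the Derrida–Retaux conjecture for both families, as in [1, Theorems 2.6 and 2.12].

## References

[1] G. Alsmeyer, Y. Hu and B. Mallein, *The Derrida–Retaux model on a geometric Galton–Watson tree*, arXiv:2502.02991 (2025).

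[2] X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi, *The Derrida–Retaux conjecture on recursive models*, Ann. Probab. **49** (2021), 637–670.

[3] P. Collet, J.-P. Eckmann, V. Glaser and A. Martin, *Study of the iterations of a mapping associated to a spin glass model*, Comm. Math. Phys. **94** (1984), 353–370.

[4] B. Derrida and M. Retaux, *The depinning transition in presence of disorder: a toy model*, J. Stat. Phys. **156** (2014), 268–290.

[5] Y. Hu, B. Mallein and M. Pain, *An exactly solvable continuous-time Derrida–Retaux model*, Comm. Math. Phys. **375** (2020), 605–651; arXiv:1811.08749.

[6] J. M. Kosterlitz, *The critical properties of the two-dimensional xy model*, J. Phys. C **7** (1974), 1046–1060.

[7] Z. Li and R. Zhang, *Asymptotic behavior of the generalized Derrida–Retaux recursive model*, J. Stat. Phys. **192** (2025), article 98; arXiv:2411.13068.
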